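# A maximum principle proof of the Fujie–Jiang theorem on density-suppressed motility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fujie–Jiang theorem on global existence, boundedness and stabilization for the planar system $u_t=\Delta(\gamma(v)u)+\mu u(1-u)$, $v-\Delta v=u$. One pointwise inequality for $|\nabla v|^2$ replaces the successive $L^p$ estimates, the Moser iteration and the Hölder estimates of earlier proofs.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $\mu\ge0$. We consider

$$
u_t=\Delta(\gamma(v)u)+\mu u(1-u),\qquad v-\Delta v=u,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}
$$

**Theorem 1.** *Let $\gamma\in C^3([0,\infty))$ be positive and bounded. Let $u_0\in C(\overline\Omega)$ with $u_0\ge0$ and $u_0\not\equiv0$.*

1. *Problem (1) has a unique global classical solution, with $u,v\in C(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty))$.*
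2. *If $\mu>0$, then $\sup_{t>0}(\|u(t)\|_\infty+\|v(t)\|_\infty)<\infty$.*
3. *If $K_0:=\sup_{s\ge0}\gamma'(s)^2/\gamma(s)<\infty$ and $\mu>K_0/16$, then $\|u(t)-1\|_\infty+\|v(t)-1\|_\infty\to0$ as $t\to\infty$.*

A positive nonincreasing $\gamma$ is bounded, so this contains the main theorem of Fujie and Jiang [FJ, Theorem 1.1].

### Previous proofs

The proofs listed below all start from the pointwise bound on $v$ discovered in [FJ]. Most of their work lies in passing from $v$ to $u$.

- **Fujie and Jiang** [FJ] treat $\mu=0$ and $\mu>0$ separately. They prove an $L\log L$ bound, then an $L^p$ bound by a logarithmic interpolation inequality, and then invoke a bootstrap to $L^\infty$. For part 3 they refer to Jin, Kim and Wang [JKW].
- **Jiang and Laurençot** [JL] prove global existence for $\mu=0$ in every dimension, without monotonicity of $\gamma$. They use De Giorgi-type Hölder estimates and Amann's theory of evolution operators.
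- **Lyu and Wang** [LW] treat sources $au-bu^\sigma$, and theirs is the simplest planar argument I know. They prove an $L^2$ bound with the uniform Gronwall lemma, then an $L^4$ bound, and then invoke Moser iteration. For convergence they also invoke the Porzio–Vespri Hölder estimates. Lu and Jiang [LJ] use a similar energy method in the plane for nonmonotone $\gamma$ and weaker damping.

### What is new

We go from $v$ to $u$ in one step, for all $\mu\ge0$ at once, and obtain a bound that does not otherwise depend on the initial datum.

**Proposition 2.** *If a classical solution of (1) satisfies $v\le V$ for $0<t<T$, then*

$$\|u(t)\|_\infty\le C(1+1/t)\quad\text{for }0<t<T,\qquad C=C(\Omega,\gamma,\mu,V).$$

The equation for $u$ contains a dangerous term of size $u^2$. The equation for $|\nabla v|^2$ contains the favourable term $-2\gamma|D^2v|^2\le-\gamma(u-v)^2$. We therefore follow the maximum of $u+K|\nabla v|^2$ for large $K$. The same computation gives the uniform convergence in part 3. Once local existence is granted, the only parabolic tool needed for Theorem 1 is the maximum principle.

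Section 2 consists of known estimates from [FJ], in the streamlined form of [LW]. The entropy in Section 5 comes from [JKW]. Applying the maximum principle to $|\nabla v|^2$ is Bernstein's method. Winkler [W14] used a combination of $u$ and $|\nabla v|^2$ for the fully parabolic Keller–Segel system on convex domains with strong logistic damping. Here neither damping nor convexity is needed.

Sections 2–5 prove Theorem 1. Section 6 is a supplement that derives the other two theorems of [FJ].

### Standard facts

**Local theory.** Problem (1) has a unique classical solution on a maximal interval $[0,T_{\max})$. It is positive for $t>0$, and $u$ is unbounded if $T_{\max}<\infty$. This is the common starting point of all proofs (compare [AY, Lemma 3.1] and [LW, Lemma 2.1]). The appendix records the usual argument.

**Elliptic theory.** The Neumann resolvent $G=(1-\Delta)^{-1}$ is symmetric and order preserving, with $G1=1$. It is bounded from $W^{k,p}$ to $W^{k+2,p}$ for $k\ge0$ and $1<p<\infty$. Since $v=Gu$, we have $\int v=\int u$. Also, for $t>0$, $v$ is continuous in time with values in $C^3(\overline\Omega)$, and $C^1$ in time with values in $C^1(\overline\Omega)$. Hence $|\nabla v|^2\in C^{2,1}$.

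**Interpolation.** We use the planar Gagliardo–Nirenberg inequality

$$\|\nabla z\|_\infty^4\le C\|z\|_\infty\|z\|_{W^{2,3}}^3. \tag{2}$$

It follows from $W^{2,3}\subset C^{1,1/3}$ and interpolation between $C^0$ and $C^{1,1/3}$.

Throughout, $\Gamma=\sup\gamma$. The functions $\gamma,\gamma',\gamma''$ are evaluated at $v$, and unmarked integrals are over $\Omega$.

## 2. The bound on $v$

Applying $G$ to the first equation gives the identity of [FJ]:

$$v_t+\gamma u=h,\qquad h:=G[\gamma u+\mu u(1-u)]. \tag{3}$$

Since $G$ preserves order, $v_t\le h\le(\Gamma+\mu)v$. If $\mu>0$, then also $\gamma u+\mu u(1-u)\le B-u$ with $B=(\Gamma+\mu+1)^2/(4\mu)$, so $v_t\le B-v$. Therefore

$$v\le e^{\Gamma t}\|u_0\|_\infty\quad\text{if }\mu=0,\qquad v\le\max\{B,\|u_0\|_\infty\}\quad\text{if }\mu>0. \tag{4}$$

By (3) and the symmetry of $G$,

$$\frac d{dt}\int uv=2\int uv_t\le-2\int\gamma u^2+2(\Gamma+\mu)\int uv. \tag{5}$$

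## 3. A pointwise inequality

In Sections 3 and 4 we assume $v\le V$. The positive constants $c,C$ depend only on $\Omega,\gamma,\mu,V$. In particular, $\gamma\ge c$ and $\gamma+|\gamma'|+|\gamma''|\le C$. Put

$$L=\partial_t-\gamma\Delta-2\gamma'\nabla v\cdot\nabla,\qquad P=|\nabla v|^2.$$

Expanding the first equation of (1) gives

$$Lu=u\,\big[\gamma''P+\gamma'(v-u)+\mu(1-u)\big]. \tag{6}$$

On $\partial\Omega$ the vector $\nabla v$ is tangential. Differentiating $\nabla v\cdot\nu=0$ along it gives $\partial_\nu P=-2\kappa P$, where $\kappa$ is the curvature. Fix a smooth $\rho\ge0$ on $\overline\Omega$ with $\partial_\nu\rho=-1$, and set

$$\varphi=e^{2\|\kappa\|_\infty\rho}\ge1,\qquad Q=\varphi P.$$

Then $\partial_\nu Q\le0$. On a convex domain one can simply take $\varphi=1$.

**Lemma 3.** *We have*

$$LQ\le-c(u-v)^2+C\big(P+P^2+|\nabla v||\nabla h|\big). \tag{7}$$

*Proof.* From (3) and $\Delta v=v-u$,

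$$
\begin{aligned}
P_t&=2\nabla v\cdot\nabla h-2\gamma'uP-2\gamma\nabla v\cdot\nabla u,\\
\gamma\Delta P&=2\gamma|D^2v|^2+2\gamma P-2\gamma\nabla v\cdot\nabla u.
\end{aligned}
$$

The terms containing $\nabla u$ cancel on subtraction. Hence

$$LQ=-2\gamma\varphi|D^2v|^2+2\varphi\nabla v\cdot\nabla h-\mathcal R,$$

where

$$\mathcal R=2\varphi(\gamma+\gamma'u)P+\gamma P\Delta\varphi+2\gamma\nabla\varphi\cdot\nabla P+2\gamma'\nabla v\cdot\nabla(\varphi P).$$

Now $|\nabla P|\le2P^{1/2}|D^2v|$ and $u=v-\Delta v\le V+\sqrt2\,|D^2v|$. By Young's inequality,

$$|\mathcal R|\le C(P^{1/2}+P)|D^2v|+C(P+P^2)\le\gamma|D^2v|^2+C(P+P^2).$$

Since $2|D^2v|^2\ge(\Delta v)^2=(u-v)^2$, this proves (7). ∎

We use the maximum principle in the following familiar form.

**(MP)** *Let $Z$ be $C^{2,1}$ up to the boundary, with $\partial_\nu Z\le0$. Then $m(t)=\max_{\overline\Omega}Z(\cdot,t)$ is locally Lipschitz. For almost every $t$, we have $m'(t)\le LZ(x,t)$ at every maximum point $x$.*

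Indeed, $m'(t)=Z_t(x,t)$ whenever $m'(t)$ exists, while $\nabla Z=0$ and $D^2Z\le0$ at $x$. The last two facts also hold if $x\in\partial\Omega$. There, maximality gives $\partial_\nu Z\ge0$, so $\nabla Z=0$. The quadratic form $D^2Z$ is then nonpositive in all inward directions, and hence in all directions.

## 4. Global existence and boundedness

*Proof of Proposition 2.* Let $Z=1+u+KQ$. We have

$$Lu\le C(1+u^2+P^2),\qquad Z^2\le3(1+u^2+K^2Q^2),\qquad (u-v)^2\ge\tfrac12u^2-V^2.$$

By (7), we can fix $K$ so large that the negative term in $K\,LQ$ absorbs the $u^2$ terms in both $Lu$ and $Z^2$. Then

$$LZ\le-Z^2+C\big(1+P^2+|\nabla v||\nabla h|\big). \tag{8}$$

Put $m=\max Z\ge1+\|u\|_\infty$ and $S=\int u^3$. If $|g|\le u$, then $|Gg|\le V$ and $\|Gg\|_{W^{2,3}}^3\le CS$. By (2), $\|\nabla Gg\|_\infty\le CS^{1/4}$. Since $|\gamma u+\mu u(1-u)|\le(\Gamma+\mu)mu$, this gives

$$\|\nabla v\|_\infty\le CS^{1/4},\qquad\|\nabla h\|_\infty\le CmS^{1/4}.$$

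Insert these bounds in (8), and use (MP) and $S\le m\int u^2$:

$$m'\le-m^2+C\big(1+S+mS^{1/2}\big)\le-\tfrac12m^2+C+Cm\int u^2. \tag{9}$$

On the other hand, $0\le\int uv\le V\int u=V\int v\le V^2|\Omega|$. Thus (5) gives

$$\frac d{dt}\int uv\le C-c\int u^2. \tag{10}$$

Divide (9) by $m\ge1$, and add a multiple $A$ of (10) large enough to cancel $\int u^2$. The function $F=\log m+A\int uv$ then satisfies

$$F'\le C-\tfrac12m\le C-ce^F.$$

So $y=e^{-F}>0$ satisfies $y'\ge c-Cy$, and therefore $y(t)\ge\frac cC(1-e^{-Ct})$. Since $u\le m\le1/y$, the proposition follows. ∎

*Proof of Theorem 1, parts 1 and 2.* Suppose $T_{\max}<\infty$. Then (4) bounds $v$ on $[0,T_{\max})$, and Proposition 2 bounds $u$ near $T_{\max}$. This contradicts the local theory, so the solution is global.

If $\mu>0$, then (4) bounds $v$ for all time. Proposition 2 bounds $u$ for $t\ge1$, and $u$ is continuous on $\overline\Omega\times[0,1]$. ∎

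## 5. Convergence

*Proof of Theorem 1, part 3.* Here $\mu>0$, so $u$ and $v$ are bounded. Constants may now depend on $u_0$. For $t>0$,

$$
\begin{aligned}
\frac d{dt}\int(u-1-\log u)&=-\int\gamma\frac{|\nabla u|^2}{u^2}-\int\gamma'\frac{\nabla u}{u}\cdot\nabla v-\mu\int(u-1)^2\\
&\le\frac{K_0}4\int|\nabla v|^2-\mu\int(u-1)^2.
\end{aligned}
$$

The inequality $(a+b)^2\ge4ab$ gives

$$\int(u-1)^2=\int(v-1-\Delta v)^2\ge-4\int(v-1)\Delta v=4\int|\nabla v|^2.$$

Since $\mu>K_0/16$ and $u-1-\log u\ge0$, it follows that $\int_1^\infty\|u-1\|_2^2\,dt<\infty$. As $u$ is bounded, $\varepsilon(t):=\|u(t)-1\|_3$ is bounded and $\varepsilon^3\in L^1(1,\infty)$.

The operator $G$ maps $L^3$ boundedly into $C^1(\overline\Omega)$. Hence $\|v-1\|_{C^1}\le C\varepsilon$ and $\|\nabla h\|_\infty\le C$. From (6) and (7) we obtain

$$L\big[(u-1)^2\big]\le2(u-1)Lu\le C(u-1)^2+C\varepsilon,\qquad LQ\le-c(u-1)^2+C\varepsilon,\qquad Q\le C\varepsilon.$$

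For large $K$, the function $Y=(u-1)^2+KQ$ therefore satisfies $LY\le-Y+C\varepsilon$. By (MP), $m=\max Y$ satisfies $m'\le-m+C\varepsilon$. Young's inequality gives

$$(m^3)'\le-m^3+C\varepsilon^3.$$

Since $\varepsilon^3$ is integrable, $m(t)\to0$. Finally, $\|v-1\|_\infty\le\|u-1\|_\infty\le m^{1/2}$. ∎

This completes the proof of Theorem 1.

## 6. Supplement: the other two theorems of Fujie and Jiang

The following result contains [FJ, Theorems 1.2 and 1.3].

**Theorem 4.** *In Theorem 1, let $\mu=0$ and $\Lambda=\int u_0$. Put $\Lambda_c=8\pi$ if $\Omega$ is a disc and $u_0$ is radial, and $\Lambda_c=4\pi$ otherwise.*

*(a) If $s^k\gamma(s)\to\infty$ as $s\to\infty$ for some $k>0$, then the solution is bounded.*

*(b) If $\gamma(s)=e^{-s}$ and $\Lambda<\Lambda_c$, then the solution is bounded and converges uniformly to an equilibrium.*

*(c) Let $\gamma(s)=e^{-s}$, $\Omega=B_R$ and $\Lambda>8\pi$. There is a radial $u_0$ of mass $\Lambda$ for which $\|u\|_\infty$, $\int uv=\|v\|_{H^1}^2$ and $\int e^{\alpha v}$ (for every $\alpha>\frac12$) all tend to infinity as $t\to\infty$.*

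We first prove a criterion:

$$\int\gamma(v)^{-2}\le C_0\ \text{ on }[s,s+2]\quad\Longrightarrow\quad u\le C(C_0,\Lambda,\Omega,\gamma)\ \text{ on }[s+1,s+2]. \tag{11}$$

Let $n=\|v\|_\infty$. Elliptic regularity and Hölder's inequality give $n^2\le C\|u\|_{4/3}^2\le C\int\gamma u^2$. Also $n'\le\Gamma n$ and $\int uv\le\Lambda n$. By (5), the function $H=\log(1+n)+\int uv\le(1+\Lambda)n$ satisfies $H'\le C-cH^2$. This bounds $H$, and so $v$, on $[s+\frac12,s+2]$, whatever the value of $H(s)$. Proposition 2 now gives (11).

**Proof of (a).** By duality, $G$ maps $L^1$ boundedly into every $L^q$ with $q<\infty$. Since $1/\gamma(v)\le C(1+v^k)$, criterion (11) applies uniformly in $s$. ∎

Now let $\gamma=e^{-v}$. As in [FJ], we use the energy method of [NSY, HW, SS]. Put $w=ue^{-v}$, $a=\Lambda/\int e^v$, and

$$E(u)=\int u\log u-\frac12\int uv,\qquad J(z)=\frac12\|z\|_{H^1}^2-\Lambda\log\Big(\frac1\Lambda\int e^z\Big).$$

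Direct computation and Jensen's inequality give

$$\frac{dE}{dt}=-\int\frac{|\nabla w|^2}w,\qquad E(u)-J(v)=\int u\log\frac wa\ge0. \tag{12}$$

We also use the Trudinger–Moser inequality [NSY, Section 2]. For $\delta>0$ and $z\in H^1$, with $z$ radial when $\Lambda_c=8\pi$,

$$\log\int e^z\le\Big(\frac1{2\Lambda_c}+\delta\Big)\|\nabla z\|_2^2+C_\delta(1+\|z\|_1). \tag{13}$$

**Observation.** Suppose that $u$ is uniformly bounded on a sequence of unit time intervals tending to infinity. Then $E$ decreases to a finite limit $E_*$. By (12), these intervals contain times $s_k\to\infty$ with $\|\nabla w(s_k)\|_2\to0$. Along a subsequence, $v(s_k)\to v_*$ in $C^1$, and $w(s_k)$ tends to a constant $a_*$ in $L^2$. Thus $u_*=a_*e^{v_*}$ is an equilibrium of mass $\Lambda$, with

$$J'(v_*)=0,\qquad E(u_*)=J(v_*)=E_*\le E(u_0).$$

**Proof of (b).** Since $J(v)\le E(u_0)$ and $\Lambda<\Lambda_c$, inequality (13) bounds first $\|v\|_{H^1}$ and then $\int e^{2v}$. By (11), $u$ is bounded, and the observation applies.

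For convergence we use Simon's method, as does [FLP]. The functional $J$ is analytic on $H^1$, because $\|z\|_p\le C\sqrt p\,\|z\|_{H^1}$ for $p\ge1$. Its Hessian is a compact perturbation of the Riesz isomorphism, so it is Fredholm of index zero. Under these hypotheses the Łojasiewicz–Simon inequality [FM, Theorem 1] gives $\theta\in[\frac12,1)$ with

$$|J(z)-E_*|^\theta\le C\|J'(z)\|_{(H^1)^*}\quad\text{for }z\text{ near }v_*\text{ in }H^1.$$

Let $D=\|\nabla w\|_2$. Since $a$ is the $e^v$-weighted mean of $w$, Poincaré's inequality gives $\|w-a\|_2\le CD$. Moreover,

$$J'(v)=e^v(w-a),\qquad E-J(v)\le\frac1a\int e^v(w-a)^2,\qquad\|v_t\|_{H^1}\le D,\qquad \frac{dE}{dt}\le-cD^2.$$

While $v$ is near $v_*$, we therefore have $(E-E_*)^\theta\le C\|w-a\|_2\le CD$. If $E$ reaches $E_*$, the solution is stationary from then on. Otherwise,

$$\|v_t\|_{H^1}\le-C\frac d{dt}(E-E_*)^{1-\theta}.$$

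Integrating from $s_k$ with $k$ large shows that $v$ stays near $v_*$ and converges to it in $H^1$. The linear Hölder estimate quoted in the appendix makes $\{u(t)\}_{t\ge1}$ precompact in $C(\overline\Omega)$. Hence $(u,v)\to(u_*,v_*)$ uniformly. ∎

**Proof of (c).** *Step 1: the energies of radial equilibria of mass $\Lambda$ are bounded below.* We use a Pohozaev-type argument (compare [W10]). Let $u=ae^v$ be such an equilibrium. Put

$$M(r)=\int_{B_r}u,\qquad N(r)=\int_{B_r}v\le\sqrt\pi\,r\|v\|_2\le Cr.$$

Then $2\pi rv_r=N-M$, so

$$(2\pi r^2u)'=M'\Big(2+\frac{N-M}{2\pi}\Big).$$

Integrating and using that $N$ increases, we get $0\le2M+\frac{MN}{2\pi}-\frac{M^2}{4\pi}$. Thus $M(r)\le8\pi+Cr$, and a fixed annulus $r_0<|x|<R$ carries mass at least $(\Lambda-8\pi)/2$. On this annulus $|v_r|\le\Lambda/(2\pi r_0)$, so $\int v=\Lambda$ implies $v\le C$ there. It follows that $a\ge c$, and $E=\frac12\int uv+\Lambda\log a\ge-C_1(\Lambda,R)$.

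*Step 2: data of low energy.* Let $z=4\min\{\ell,\log(R/|x|)\}$ and $u_0=\Lambda e^z/\int e^z$. Then $\|z\|_{H^1}^2\le32\pi\ell+C$ and $\int e^z\ge\pi R^2e^{2\ell}$. Since $\int u_0z=(Gu_0,z)_{H^1}\le\frac12\int u_0Gu_0+\frac12\|z\|_{H^1}^2$, we get

$$E(u_0)\le J(z)\le2(8\pi-\Lambda)\ell+C.$$

Fix $\ell$ so large that $E(u_0)<-C_1$. The solution is radial by uniqueness.

*Step 3: growth.* Suppose that $\int uv$ is bounded along a sequence $t_k\to\infty$. By (5) it is uniformly bounded on $[t_k,t_k+2]$. By (13) and (11), $u$ is uniformly bounded on $[t_k+1,t_k+2]$. The observation then gives a radial equilibrium of energy below $-C_1$, contradicting Step 1. Hence $\int uv\to\infty$. The other limits follow from $\int uv\le\Lambda\|u\|_\infty$ and

$$\alpha\int uv\le\int u\log u+\int e^{\alpha v}\le E(u_0)+\frac12\int uv+\int e^{\alpha v}.\qquad∎$$

## Appendix: the standard local theory

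We use the linear theory [LSU, Li] of the Neumann problem for

$$u_t=\nabla\cdot(d\,\nabla u)+\mathbf b\cdot\nabla u+bu,$$

with bounded coefficients, $d\ge c>0$ and bounded initial data. There is a unique weak solution, and the comparison principle holds. For $t\ge\delta>0$ the solution has a Hölder bound up to the boundary, depending only on $\Omega$, $\delta$ and the bounds on the coefficients and on $u$. If $d,\nabla d,\mathbf b,b$ are Hölder continuous for $t>0$, then the solution is classical there.

*Existence.* Let $R=\|u_0\|_\infty+1$ and $X=\{z\in C(\overline\Omega\times[0,T]):0\le z\le R\}$. For $z\in X$ put $v=Gz$, and solve the linear problem with datum $u_0$ and

$$d=\gamma,\qquad\mathbf b=\gamma'\nabla v,\qquad b=\gamma''|\nabla v|^2+\gamma'(v-z)+\mu(1-z).$$

These coefficients are bounded in terms of $R$. By comparison, $0\le u\le R$ if $T=T(R)$ is small.

For $\psi\in C^2(\overline\Omega)$ with $\partial_\nu\psi=0$, comparison also gives $\|u(t)-\psi\|_\infty\le\|u_0-\psi\|_\infty+C_{\psi,R}\,t$. Such $\psi$ are dense in $C(\overline\Omega)$, so the solutions are equicontinuous at $t=0$. Together with the Hölder bound, this shows that $z\mapsto u$ maps $X$ into a compact subset of $X$. The map is continuous by the energy estimate and uniqueness of weak solutions.

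Schauder's theorem gives a fixed point. Its coefficients are Hölder continuous for $t>0$, so it solves (6), and hence (1), classically. The strong maximum principle and Hopf's lemma give $u>0$ for $t>0$. Since $T$ depends only on a bound for $\|u_0\|_\infty$, a bounded solution can be continued.

*Uniqueness.* For two solutions let $\xi=u_1-u_2$ and $\eta=G\xi$. Subtract the two identities (3), multiply by $\xi$, and use the symmetry of $G$. On compact time intervals,

$$\frac12\frac d{dt}\|\eta\|_{H^1}^2=\int\xi\eta_t\le-c\|\xi\|_2^2+C\|\xi\|_2\|\eta\|_2+C\|\eta\|_2^2\le C\|\eta\|_{H^1}^2.$$

Since $\eta(0)=0$, Gronwall's lemma gives $\eta=0$, and so $\xi=0$.
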